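# First homology of 3-manifolds with a symmetry of prime order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p$ and every $s\ge 0$ we list the abelian groups that are the first homology of a closed oriented 3-manifold with an orientation preserving $\mathbf Z_p$-action having $s$ fixed circles. For rational homology spheres we also determine which modules with linking form occur for actions with fixed points. The only obstruction is an ideal class of $\mathbf Z[\zeta_p]$. The results contain the periodicity criterion of Przytycki and Sokolov for odd $p$ and correct their criterion for $p=2$.

## 0. Introduction

Smith theory bounds the fixed set of a periodic map by the homology of the ambient space. If $\mathbf Z_p$ acts on a closed oriented 3-manifold $M$ with $s$ fixed circles, it gives $s-1\le\dim H_1(M;\mathbf Z_p)$. Poincaré duality imposes further restrictions. Sokolov conjectured that $H_1(M;\mathbf Z_p)\ne\mathbf Z_p$ when $p$ is odd and $s=1$. Sikora [Si-1] proved this with equivariant cohomology, and Przytycki and Sokolov [P-S] proved it by surgery on periodic links. More general relations between $s$ and the action on homology appear in [Si-1], [A-H-P] and [Si-2].

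These are all necessary conditions. In the other direction, every linking form is realized by a 3-manifold ([Wa], [K-K]), and every rational representation of a finite group is realized on some $H_1(M;\mathbf Q)$ [B-P]. Auckly, Kim, Melvin and Ruberman [A-K-M-R] asked for an integral version of the last result, allowing torsion. We give necessary and sufficient conditions for groups of prime order.

Manifolds are closed, connected and oriented. Actions are smooth, effective and orientation preserving. We write $G=\mathbf Z_p=\langle t\rangle$, $N=1+t+\dots+t^{p-1}$ and $\zeta=e^{2\pi i/p}$. For a finite $G$-module $A$ put
$$\kappa(A)=\dim A^G/NA=\dim\ker N/(t-1)A .$$
The *order ideal* of a finite $\mathbf Z[\zeta]$-module is the product of the annihilators of its composition factors. Section 1 proves the following.

**Theorem 1.1.** *Let $A$ be a finite $G$-module with a nondegenerate invariant symmetric form $\lambda\colon A\times A\to\mathbf Q/\mathbf Z$. Then $(A,\lambda)$ is the first homology and linking form of a rational homology sphere with a non-free $G$-action if and only if the order ideal of $A/NA$ is principal. The action has $1+\kappa(A)$ fixed circles. For odd $p$, the pair is realized by a free action if and only if the ideal is principal and $\kappa(A)\le1$.*

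The ideal is always principal if $p=2$ or if $A$ is a $p$-group. The count of circles is due to Sikora [Si-2]; the existence of the manifold is the new part.

To test a given manifold for symmetry, one needs a criterion that does not presuppose the action on homology. Section 2 gives the complete criterion in terms of the group $H_1(M)$. Let $\hat{\mathbf Z}_p$ be the $p$-adic integers. A finitely generated abelian group $A$ has *type* $(a_1,\dots,a_r)$ if
$$A\otimes\hat{\mathbf Z}_p\cong\bigoplus_{i=1}^r\hat{\mathbf Z}_p/p^{a_i},\qquad 1\le a_i\le\infty,\quad p^\infty=0 .$$
The order of the entries is irrelevant. We write $r_m$ for the number of entries equal to $m$, and $m^j$ for $j$ copies of $m$. For odd $p$, a *step* is either $\infty^{p-1}$ or a type
$$(m^i,(m+1)^j),\qquad 1\le m<\infty,\quad i,j\text{ odd},\quad i+j=p-1 .$$
We say that $A$ *occurs with $s$ circles* if $A\cong H_1(M)$ for a $G$-action on some $M$ with exactly $s$ fixed circles.

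**Theorem 2.1.** *Let $p$ be odd and $k\ge0$. The group $A$ occurs with $k+1$ circles if and only if the following hold.*

1. *$r\ge k$.*
2. *If $r-k$ is odd, then either the type contains a step and $r-k\ge p-2$, or it contains some $m^p$ and $r-k\ge p$.*
3. *If the type is $1^r$, then $r-k=ip+2j$ with $i\ge0$ and $0\le 2j\le k(p-2)$.*
4. *If $k=0$, the type is none of these:*
   - *(a) $(c,1^{r-1})$ with $2\le c\le\infty$ and $r\not\equiv2,4,\dots,p-1\pmod p$;*
   - *(b) $(2^2,1^{r-2})$ with $p\mid r$;*
   - *(c) $(2^3,1^{r-3})$ with $p=3$ and $r\equiv2\pmod 3$;*
   - *(d) $(m^i,(m+1)^{p-i})$ with $m<\infty$ and $0<i<p$;*
   - *(e) $(2^p,1^2)$, or $(m^p,1^n)$ with $3\le m<\infty$, $n$ even and $0<n<p$.*

The case $r=1$, $k=0$ is Sokolov's conjecture. As another example, if $p\ge5$ and the entries are distinct, the possible positive numbers of fixed circles are exactly $r+1,r-1,r-3,\dots$.

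**Theorem 2.2.** *Let $p=2$. For $k\ge1$, the group $A$ occurs with $k+1$ circles if and only if $r\ge k$ and its type is neither $(2,1^k)$ nor $1^r$ with $r-k$ odd. It occurs with one circle if and only if neither of the following holds.*

- *(a) All entries are at most $3$, $r_1$ is odd, and either $r_3=0$, or $r_3=1$ and $r_2\le1$.*
- *(b) The type is $(2)$, $(3,2^3,1)$, or $(c,2,1)$ with $4\le c\le\infty$.*

**Theorem 2.3.** *The group $A$ fails to occur for a free action exactly in the following cases.*

- *The prime $p$ is odd and the type is $1^r$ with $r\equiv2,4,\dots,p-1\pmod p$.*
- *The prime $p$ is $2$, $r$ is even, and condition (a) of Theorem 2.2 holds.*

All the manifolds can be chosen hyperbolic. Indeed, by [A-K-M-R, Theorem A], every action is equivariantly homology cobordant to one on a hyperbolic manifold, by a cobordism that is a product near the fixed set.

Two statements in the arXiv version of [P-S] need correction. Its Theorem 2.2 would exclude $\mathbf Z_4\oplus\mathbf Z_2\oplus\mathbf Z_2$ for an involution with one fixed circle, but this group occurs (Remark 2.10). Its Theorem 1.2 holds only without the restriction on the framing of the axis (Remark 1.4). We use only its Theorem 1.1.

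## 1. Equivariant linking forms come from periodic links

### 1.1 Admissible forms

A *permutation lattice* is a module $\Lambda=\mathbf Z^l\oplus\mathbf Z[G]^n$. We denote its fixed basis vectors by $e_i$ and its free generators by $g_j$.

**Definition.** An invariant symmetric integral form $\beta$ on $\Lambda$ is *admissible* if $p\mid\beta(e_i,e_j)$ for $i\ne j$. Its *weight* is the number of $i$ with $p\mid\beta(e_i,e_i)$. Its *cokernel* is that of $\Lambda\to\Lambda^*$.

We use the same terms over $\hat{\mathbf Z}_p$. There the $e_i$ with $\beta(e_i,e_i)$ a unit split off orthogonally. In particular, a $p$-adic form of weight zero may be taken on a free module. If $\beta$ is nondegenerate, its cokernel carries the discriminant form induced by $\beta^{-1}$.

We need Theorem 1.1 of [P-S] (see also [Sa]). It says that an action with one fixed circle is obtained equivariantly from a rotation of $S^3$, with axis $\gamma$, by integer surgery on a link in $S^3-\gamma$ whose components are freely permuted.

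**Proposition 1.2.** *(a) If $G$ acts on $M$ with $s$ fixed circles, then $H_1(M)$ is the cokernel of an admissible form. Its weight is $s-1$ if $s\ge1$. If $s=0$, we can take $l=1$, and for $p=2$ we then have $\beta(v,tv)\equiv\beta(v,e_1)\pmod2$ for all $v$.*

*(b) Every admissible form of weight $k$ is the linking matrix of an invariant framed link on which surgery gives an action with $k+1$ fixed circles. If $k\le1$, it is also isometric to the linking matrix of a link giving a free action, provided, for $p=2$, that all $\beta(g_j,tg_j)$ and $\beta(g_j,e_i)$ are even.*

**Proof.** On the boundary of a neighborhood of an invariant oriented knot, $G$ acts by translation along some slope. This action extends over every Dehn filling. The new core is fixed if the two slopes have intersection number divisible by $p$, and is rotated freely otherwise. So integer surgery on a fixed circle removes that circle from the fixed set.

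For an invariant knot in $S^3-\gamma$, the slope of translation is an invariant longitude. Disjoint invariant knots in $S^3-\gamma$ have linking number divisible by $p$, since their crossings in a periodic diagram come in free orbits. Hence surgery with framing $f$ on such a knot creates a fixed circle exactly when $p\mid f$.

For $p=2$, a knot $K$ disjoint from $tK$ satisfies
$$\operatorname{lk}(K,tK)\equiv\operatorname{lk}(K,\gamma)\pmod 2. \tag{1}$$
To see this, shrink $K$ by a generic homotopy to a small circle away from $\gamma$. It meets $tK$ either in two points off the axis at once, or in a single point as it crosses the axis.

(a) If $s\ge1$, do integer surgery on all fixed circles but one, and apply [P-S]. The new cores can be moved equivariantly off the surgery tori of that presentation. Reversing our surgeries adds $s-1$ invariant components with framings divisible by $p$.

If $s=0$, lift a framed knot in $M/G$ with nontrivial monodromy. Surgery on the lift creates one fixed circle. So $M$ is obtained by integer surgery on $\gamma$ and a freely permuted link. The congruence follows from (1), since both of its sides are additive in $v$ modulo 2.

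(b) Represent the $e_i$ by parallel meridians of $\gamma$. Represent the $g_j$ by generic knots $K_j$ with $\operatorname{lk}(K_j,\gamma)=\beta(g_j,tg_j)$. We may push a finger from one component to clasp another, repeating the move equivariantly. Such moves make the following changes independently:

- $\beta(e_i,e_j)$, or the linking number of $e_i$ with $\gamma$, changes by $\pm p$;
- $\beta(e_i,g_j)$, or $\beta(g_i,t^ag_j)$ with $i\ne j$, changes by $\pm1$;
- $\beta(g_j,t^{\pm a}g_j)$ with $t^a\ne1$ changes by $\pm1$, or by $\pm2$ if $p=2$.

By (1) we can reach all the required linking numbers. We then choose the framings.

For a free action, let $e_1$ be the vector with $p\mid\beta(e_1,e_1)$. If $k=0$, add a summand $\langle1\rangle$ to serve as $e_1$. Replace $e_1$ in the basis by $e=e_1+\sum_{i>1}c_ie_i$, where $c_i\beta(e_i,e_i)\equiv1\pmod p$. Then $\beta(e,e_i)\equiv1\pmod p$ for $i>1$. Represent $e$ by $\gamma$, choose $\operatorname{lk}(K_j,\gamma)=\beta(g_j,e)$, and proceed as before. $\square$

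**Lemma 1.3.** *If $\beta$ is nondegenerate of weight $k$, its cokernel $A$ has $\kappa(A)=k$.*

**Proof.** The odd Tate cohomology of a permutation lattice vanishes. So $\hat H^{-1}(G;A)$ is the kernel of $\hat H^0(G;\Lambda)\to\hat H^0(G;\Lambda^*)$. This map is the matrix $(\beta(e_i,e_j))$ modulo $p$. $\square$

**Remark 1.4.** A free action on $L(p,1)$ has $\kappa(H_1)=1$. So in a presentation by the axis and a freely permuted link, the framing of the axis must be divisible by $p$.

### 1.2 Local presentations

The next lemma is an equivariant local version of Wall's theorem [Wa] that every linking form is a discriminant form.

**Lemma 1.5.** *For every prime $\ell$, the $\ell$-part $A_\ell$ of $(A,\lambda)$ is the discriminant form of an invariant form on a permutation lattice $\Lambda_\ell$ over $\hat{\mathbf Z}_\ell$.*

**Proof.** Choose a permutation lattice $F$ and a surjection $F\to A_\ell$ that is also onto on fixed elements. Its kernel $E$ has $H^1(G;E)=0$. The indecomposable $\hat{\mathbf Z}_p[G]$-lattices are $\hat{\mathbf Z}_p$, $\hat{\mathbf Z}_p[\zeta]$ and $\hat{\mathbf Z}_p[G]$, and the second has nonzero $H^1$. As $E$ has finite index in $F$, we get $E\cong F$ for $\ell=p$. The same holds for $\ell\ne p$, because then $\hat{\mathbf Z}_\ell[G]$ is a product of discrete valuation rings.

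Lift $\lambda$ to an invariant symmetric form $\theta\colon F\to F^*\otimes\mathbf Q$, choosing one value for each orbit of unordered pairs of basis vectors. Let $i\colon E\to F$ be the inclusion and put $j=\theta i\colon E\to F^*$. Since $\lambda$ is nondegenerate, the sequence
$$0\to E\xrightarrow{(i,j)}F\oplus F^*\to E^*\to0,\qquad (f,\phi)\mapsto(\theta f-\phi)|_E,$$
is exact. It splits, because $H^1(G;E\otimes E)=0$.

We look for an integral invariant symmetric $\sigma\colon F\to F^*$ such that $j+\sigma i$ is an isomorphism. Identifying $E$, $F$ and $F^*$, we may work modulo the radical of $\operatorname{End}_GF$. For $\ell=p$ the quotient is a product of matrix algebras over $\mathbf Z_p$, one for the trivial summands and one for the free summands, with transposition as adjoint. For $\ell\ne p$ it is $\operatorname{End}_G(F/\ell F)$. In both cases we are dealing with semisimple modules, symmetric elements lift, and $(i,j)$ remains injective.

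After this reduction, put $X=i(\ker j)$. The relation $i^*j=j^*i$ and a dimension count show that $X$ is the annihilator of $\operatorname{im}j$. Thus $X\cong X^*$. It therefore carries a nondegenerate invariant symmetric form: use trace forms on self-dual simple summands and hyperbolic forms on dual pairs. Extend this form by zero on a complement of $X$ to get $\sigma$. Then $\operatorname{im}\sigma\cap\operatorname{im}j=0$. So $(j+\sigma i)v=0$ gives $jv=0$ and $\sigma iv=0$, whence $iv=0$ and $v=0$.

Now $\theta+\sigma$ is integral on $E$, and the dual lattice of $E$ is $F$. Its discriminant form is $A_\ell$. $\square$

### 1.3 Proof of Theorem 1.1

Let $\mathfrak o$ be the part prime to $p$ of the order ideal. Since $(1-\zeta)$ is principal, the condition says that $\mathfrak o$ is principal. For an admissible form put
$$h_{ij}=\sum_a\beta(g_i,t^ag_j)\,t^a .$$
Away from $p$, the matrix $h(\zeta)$ presents $A/NA$. So the condition is necessary by Proposition 1.2(a).

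By Proposition 1.2 and Lemma 1.3, it remains to construct an admissible form with discriminant form $(A,\lambda)$ when $\mathfrak o$ is principal. The sign convention for linking forms is immaterial, since we may replace $\beta$ by $-\beta$.

Put $K=\mathbf Q(\zeta)$, and let $K^+$ be its real subfield. An invariant form on a $\mathbf Q[G]$-module is the sum of a quadratic part over $\mathbf Q$ and a Hermitian part over $K$. We normalize the latter so that the standard form on $\mathbf Q[G]$ has Hermitian part $\langle1\rangle$. Recall from [M-H, Chapter IV] that the residue map of Witt groups $W(\mathbf Q)\to\bigoplus_\ell W(\mathbf Z_\ell)$ is onto. The kernel of each local residue is generated by diagonal forms with unit entries.

*The Hermitian part.* We first find a Hermitian space $V_1$ over $K$ with the following property. For each $\ell$, it is Witt equivalent over $\mathbf Q_\ell$ to the Hermitian part of $\Lambda_\ell\perp U_\ell$, where $U_\ell$ is unimodular, $U_p$ is free, and $U_\ell$ has no quadratic part for $\ell\ne p$. For $p=2$ we choose $V_1$ with the required residues.

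Let $p$ be odd. The form $\lambda$ shows that $\mathfrak o=\bar{\mathfrak o}$. Since $K/K^+$ is unramified at the finite primes not over $p$, the ideal $\mathfrak o$ comes from $K^+$. The class group of $K^+$ injects into that of $K$ [Ws, Theorem 4.14], so $\mathfrak o=(d)$ with $d\in K^+$. Take $V_1=\langle d\rangle$.

For $\ell\ne p$, the difference between $V_1$ and the Hermitian part of $\Lambda_\ell$ has determinant of even valuation at every inert prime. It therefore contains a unimodular lattice. At $p$, every Hermitian space can be diagonalized with entries in $\hat{\mathbf Z}_p^\times$, since the norms include a uniformizer and all principal units. Such a space is the Hermitian part of a free unimodular lattice. This gives the $U_\ell$.

*The quadratic part.* Choose $V_0$ over $\mathbf Q$ whose residue at each $\ell$ is that of the quadratic part of $\Lambda_\ell\perp U_\ell$. After we add diagonal unit forms on trivial modules to the $U_\ell$, the space $V=V_0\perp V_1$ is locally Witt equivalent to $\Lambda_\ell\perp U_\ell$ for all $\ell$.

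A fixed invariant lattice in $V$ is unimodular outside a finite set of primes. We enlarge this set to contain the divisors of $p|A|$. Add to $V$ sufficiently many hyperbolic planes over $K$, and then sufficiently many over $\mathbf Q$. By Witt cancellation we obtain isometries
$$V\otimes\mathbf Q_\ell\cong(\Lambda_\ell\perp U_\ell)\otimes\mathbf Q$$
at the primes in this set, with enlarged unimodular lattices $U_\ell$. At $p$ we only add hyperbolic forms on free and trivial modules. Let $\Lambda\subset V$ be the lattice with these completions and unimodular elsewhere. Its discriminant form is $(A,\lambda)$, and $\Lambda\otimes\hat{\mathbf Z}_p$ is a permutation lattice.

*The ideal class.* For an ideal $\mathfrak a\subset\mathbf Z[\zeta]$ prime to $p$, let $P(\mathfrak a)$ be its preimage in $\mathbf Z[G]$. By the Diederichsen–Reiner classification [C-R, §74], $\Lambda$ is a permutation lattice plus at most one summand $P(\mathfrak a)$. Moreover, $P(\mathfrak a)\oplus P(\mathfrak b)$ is free when $\mathfrak{ab}$ is principal. For $p=2$, $\Lambda$ is already a permutation lattice.

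For odd $p$, we have $\mathfrak o=\delta\mathfrak a\bar{\mathfrak a}$ away from $p$, where $\delta\in K^+$ is a Gram determinant. Hence $\mathfrak a\bar{\mathfrak a}=(c)$ with $c\in K^+$. Multiplying by a real unit $(\zeta^b-\zeta^{-b})/(\zeta-\zeta^{-1})$, we arrange that $c\equiv1\pmod{1-\zeta}$. The element $(1,c^{-1})\in\mathbf Q\times K=\mathbf Q[G]$ then defines a unimodular form on $P(\bar{\mathfrak a})$. Adding it to $\Lambda$ gives a permutation lattice.

Finally, add a trivial summand $\langle1\rangle$. The form on $\mathbf Z^l$ can now be diagonalized modulo $p$ by an element of $SL_l(\mathbf Z)$, even for $p=2$. The result is admissible. $\square$

## 2. The underlying abelian group

Say that a type *has weight $k$* if it is the type of the cokernel of an integral admissible form of weight $k$, and that cokernel has no torsion prime to $p$. A type can have several weights. Under orthogonal sum, types are joined and weights add.

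Summands $\langle q\rangle$ with $p\nmid q$ supply arbitrary torsion prime to $p$ without changing the weight. So by Proposition 1.2 we have two tasks: to prove the stated restrictions for $p$-adic forms, and to show that each remaining type has the required weight.

We write $\operatorname{len}X=\log_p|X|$, and $X[p^m]$ for the subgroup killed by $p^m$. Adding a large power of $p$ times the standard form makes a form nondegenerate without changing $r$ or $k$. Lemma 1.3 therefore gives $r\ge k$ for every $p$.

### 2.1 A parity lemma

Until Section 2.5, $p$ is odd. The ring $R=\hat{\mathbf Z}_p[G]$ consists of the pairs in $\hat{\mathbf Z}_p\times\hat{\mathbf Z}_p[\zeta]$ with equal residues. The second factor has a uniformizer $\varpi$ with $\varpi^{p-1}=-p$ and $\bar\varpi=-\varpi$. Put $y=(0,\varpi)$. Then
$$R=\hat{\mathbf Z}_p[y],\qquad yR=(t-1)R,\qquad \bar y=-y,\qquad N=p+y^{p-1},\qquad y^p=-py .$$
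If a finite $R$-module $X$ has a nondegenerate invariant symmetric form $\lambda$, then
$$\operatorname{len}(y^iX)\text{ is even for odd }i, \tag{2}$$
because $\lambda(y^ia,b)$ is a nondegenerate alternating form on $X/\ker y^i$.

Let $(A,\lambda)$ be a finite $p$-adic cokernel of weight $k$. Its *layers* are
$$V_m=A[p^m]\big/\big(A[p^{m-1}]+pA[p^{m+1}]\big).$$
The layer $V_m$ has dimension $r_m$ and carries the nondegenerate form $p^{m-1}\lambda$. Multiplication by $p^{m-1}$ identifies it with a subquotient of $A[p]$. By the *Jordan blocks* of a module killed by $p$ we mean those of $y$. The number of blocks of size less than $p$ is $\kappa$.

**Lemma 2.4.** *If $r-k$ is odd, then $y^{p-2}\ne0$ on $A[p]$, and one of the following holds.*

- *(i) The type contains a step.*
- *(ii) Some $r_m\ge2p-2$, and $y^{p-2}$ has rank at least $2$ on $A[p]$.*
- *(iii) Some layer has a Jordan block of size $p$.*

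**Proof.** Lemma 1.3 and (2) give
$$k\equiv\operatorname{len}\ker N\pmod 2. \tag{3}$$
If $y^{p-1}A=0$, then $N=p$ on $A$, and $k\equiv r$. So the largest $b$ with $y^bA\ne0$ is at least $p-1$. The subgroup $y^{b-p+2}A$ lies in $A[p]$, and $y^{p-2}$ maps it onto $y^bA$. This proves the first assertion.

Write $b=m(p-1)+j$ with $1\le j\le p-1$. The nonzero form $\phi(a,a')=\lambda(y^ba,a')$ is killed by $p$. It is symmetric for even $j$ and alternating for odd $j$. Choose a set $E$ of $d$ elements on which its Gram matrix $\Phi$ is invertible, where $d=1$ for even $j$ and $d=2$ for odd $j$.

For $i\ge1$ we have $y^iE\subset A[p^{m+1}]$, and for $i>j$ we have $y^iE\subset A[p^m]$. For $i,i'\ge1$, the matrix of $p^e\lambda$ between $y^iE$ and $y^{i'}E$ is
$$\pm\Phi\ \text{ if }\ i+i'+e(p-1)=b,\qquad 0\ \text{ if }\ i+i'+e(p-1)>b. \tag{4}$$

*Case $j\le p-2$.* Here $m\ge1$. By (4), the $y^iE$ with $1\le i<j$ span a nondegenerate subspace of $V_{m+1}$ of dimension $d(j-1)$. The span $U$ of $y^jE$ is isotropic and orthogonal to it. Likewise, the $y^iE$ with $j<i\le p-2$ span a nondegenerate subspace of $V_m$ of dimension $d(p-2-j)$. The span $U'$ of $y^{p-1}E$ is isotropic and orthogonal to it. Hence
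$$r_{m+1}\ge d(j-1)+2\dim U,\qquad r_m\ge d(p-2-j)+2\dim U' .$$

Let $a,a'$ be combinations of $E$ such that $u=y^ja$ vanishes in $V_{m+1}$ and $v=y^{p-1}a'$ vanishes in $V_m$. Write $v=v_0+pw$ with $p^{m-1}v_0=0$ and $w\in A[p^{m+1}]$. Then
$$\pm\phi(a,a')=p^{m-1}\lambda(u,v)=p^m\lambda(u,w)=0 .$$
So the kernels of $\mathbf Z_p^d\to U$ and $\mathbf Z_p^d\to U'$ are $\Phi$-orthogonal, and $\dim U+\dim U'\ge d$.

The two lower bounds therefore add up to at least $d(p-1)$. If $d=1$, both are odd, and (i) holds. If $d=2$, then (i) holds unless one of $r_m,r_{m+1}$ is zero. In that case (ii) holds, since $\dim y^bA\ge2$.

*Case $j=p-1$.* Put $q=m+1$ and $E=\{a\}$. By (4), $ya,\dots,y^{p-2}a$ are independent in $V_q$. So (i) holds if the type has an entry $q\pm1$. Assume that it has none.

Suppose $q\ge2$. The element $v=y^{p-1}a\in A[p^q]$ satisfies $p^{q-2}\lambda(v,v)\ne0$ by (4). Decompose $A$ orthogonally into summands $A_i$ of type $i^{r_i}$. The components of $v$ in $A_i$ with $|i-q|\ge2$ contribute zero to $p^{q-2}\lambda(v,v)$. The component in $A_q$ would also contribute zero if it were divisible by $p$. Thus $v\ne0$ in $V_q$, and $y^{p-2}\ne0$ on $V_q$. By (2) its rank there is at least 2. So $V_q$ has a block of size $p$ or two blocks of size $p-1$, which gives (iii) or (ii).

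Suppose $q=1$. Then $pyA=0$, and as a group $A=A_1\oplus A'$ with all entries of $A'$ at least 3. Put $z=y^{p-1}$. If $(p+z)(a_1+a')=0$, then $p^2a'=0$, so $a'\in pA'$ and $za'=0$. The equation becomes $pa'=-za_1$. It is solvable exactly when $za_1$ vanishes in $V_1=A[p]/A'[p]$, and its solutions then form a coset of $A'[p]$. Hence $\operatorname{len}\ker N=r-\operatorname{rank}(z|V_1)$. By (3), $z\ne0$ on $V_1$, which is (iii). $\square$

### 2.2 Restrictions for odd $p$

**Proposition 2.5.** *The cokernel $A$ of a $p$-adic admissible form of weight $k$ satisfies conditions 1–4 of Theorem 2.1.*

**Proof.** Condition 1 is already proved. Assume first that $A$ is finite.

*Condition 2.* We have $k\le\dim A[p]^G$, so $r-k$ is at least the rank of $y$ on $A[p]$. If $r-k$ is odd, Lemma 2.4 makes this rank at least $p-2$. In cases (ii) and (iii) it is at least $p-1$. Then $r-k\ge p$, and the type contains some $m^p$.

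*Condition 3.* Let $A$ have $i$ blocks of size $p$ and smaller blocks of sizes $b_1,\dots,b_k$. Then $r-k=ip+\sum(b_\nu-1)$. The sum is at most $k(p-2)$, and it is even by (2).

*Condition 4.* Now $k=0$, so the Tate cohomology of $A$ vanishes and $\kappa(A/pA)=\kappa(pA)$. Call the blocks of $A/pA$ of size less than $p$ *short*. We claim:
$$\text{there are }\kappa(pA)\text{ short blocks, and their total size is even.} \tag{5}$$
For the second assertion, let $\operatorname{diag}(y^{c_i})$, with $0\le c_i\le p$, be the Smith form of $\beta$ over $R/p=\mathbf Z_p[y]/(y^p)$. The quotient of $\Lambda/p$ by the radical of $\beta$ has blocks of sizes $p-c_i$. By (2), $\sum_{c_i<p}(p-1-c_i)$ is even. So $\sum_{c_i<p}c_i$ is even, which proves (5).

The module $pA\cong A/A[p]$ carries the nondegenerate form $p\lambda$, so (2) applies to it. We now exclude the five families.

(a) Here $pA$ is cyclic, so the alternating form given by $y$ on it is zero. Thus $\kappa(pA)=1$. By (5), $r\equiv2,4,\dots,p-1\pmod p$.

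(b) By (2), $y=0$ on $pA=\mathbf Z_p^2$. There are two short blocks, with even total size between $2$ and $2p-2$. So $p\nmid r$.

(c) By (2), $pA=\mathbf Z_3^3$ is free or trivial. The short blocks have total size $0$, $4$ or $6$. So $r\not\equiv2\pmod 3$.

(d) Since $r=p$, (5) shows that $A/pA$ is a single block. So are its quotients $p^eA/p^{e+1}A$ for $e<m$. Then $\kappa(p^mA)=0$. This is impossible, because $p^mA$ is killed by $p$ and has dimension $p-i$.

(e) Since $p<r<2p$, (5) shows that the short blocks have total size $r-p$. Thus $1\le\kappa(pA)\le r-p$. For $(2^p,1^2)$, the module $pA=\mathbf Z_p^p$ has an odd number of blocks by (2). Its $\kappa$ is then $0$ or at least $3$, a contradiction. For $(m^p,1^n)$ with $m\ge3$, only case (iii) of Lemma 2.4 is possible, so $V_m$ is a single block. All $p^eA/p^{e+1}A$ with $1\le e<m$ are isomorphic to $V_m$. Hence $\kappa(pA)=0$, again a contradiction.

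Now let $A$ be infinite. If $r_\infty\ge p-1$, the type contains a step, and conditions 3 and 4 are vacuous. The inequality in condition 2 follows by making the form nondegenerate.

If $r_\infty<p-1$, then $G$ acts trivially on the radical of $\beta$. Choose an invariant functional $f$ that is nonzero on the radical, and add $p^ef\otimes f$ to $\beta$ with $e$ large. This lowers the nullity by one and preserves the entries less than $e$. So it replaces one entry $\infty$ by an entry at least $e$. Repeat, making the new entries far from each other and from the old ones. No step or $m^p$ is created, and family 4(a) is preserved. The finite case now applies. $\square$

### 2.3 Building blocks for odd $p$

Put $\eta=t-t^{-1}$. It is a unit multiple of $y$ in $R$, and $\eta(\zeta)$ has norm $p$. A form on $\mathbf Z[G]^n$ is given by a Hermitian matrix $h$. Its cokernel has generators $w_i$, the rows of $h$ as relations, and order $|\det h(1)\cdot\operatorname{Norm}\det h(\zeta)|$.

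The examples below are modelled on the string and band modules of Nazarova and Roiter [N-R], although we do not use their classification. We write $S$ for a step. For $S=(m^i,(m+1)^j)$ we put $b=m(p-1)+j-1$. This number is even, and the entries of $S$ add up to $b+1$.

**Lemma 2.6.** *The following types have the indicated weights. The parameters $a,a',c$ may be infinite.*

| | Type | Conditions | Weight |
|---|---|---|---|
| B1 | $a^p$ | | 0 |
| B2 | $(a,a')$ | $a,a'\ge2$ | 0 |
| B3 | $(a,1^n)$ | $a\ge2$, $n$ odd, $n\le p-2$ | 0 |
| B4 | $(a,a',1^{2p-2})$ | $a\ge3$, $a'\ge2$ | 0 |
| B5 | $(S,c)$ | $c\ne m,m+1$ if $S$ is finite | 0 |
| B6 | $(S,1^n)$ | $n$ odd, $3\le n\le p-2$, $S\ne(1^{p-2},2)$ | 0 |
| B7 | $(S,m,m,c)$ | $S$ finite, $j\ge3$, $c\ge2$ | 0 |
| B8 | $(a)$ | | 1 |
| B9 | $S$ or $1^n$ | $n$ odd, $n\le p-2$ | 1 |
| B10 | $(a,1^{2p-2})$ | $a\ge2$ | 1 |
| B11 | $1^{2p-2}$ | | 2 |

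**Proof.** We treat finite parameters. For infinite ones, set $p^\infty=N^\infty=\eta^\infty=0$. The matrices converge $p$-adically, so their types converge too. No other torsion appears: after inverting $p$, the trivial and cyclotomic parts of each presentation are monomial matrices with entries zero or units.

B1 is given by $h=(p^a)$, and B8 by $\beta(e,e)=p^a$.

For B2, take
$$h=\begin{pmatrix}N^{a-1}&\eta\\-\eta&N^{a'-1}\end{pmatrix}.$$
Multiplying the relations by $\eta$ gives $\eta^2A=0$, so $N=p$ on $A$. Then $w_1,w_2$ generate $A$ as a group and are killed by $p^a,p^{a'}$ respectively. The length is $a+a'$, so the type is $(a,a')$.

For B3, take $h=N^{a-1}+\eta^{n+1}$. Since $N\equiv\eta^{p-1}\pmod p$, this is a unit times $y^{n+1}$ modulo $p$. Thus $r=n+1$. The length is $a+n$. Also $y^pA=0$, so $pA$ is cyclic. This determines the type.

Multiplying $h$ by $p$ raises every exponent of its integer Smith form by one, including the zero exponents. So B4 is obtained from a $2\times2$ matrix of type $(a-1,a'-1)$. Such a matrix is given by B2, or by B3 together with $\langle1\rangle$.

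For B5, first consider the ring $R/(N+\eta^b)$. In it $p$ is a unit times $y^{p-1}$, so $y$ generates the maximal ideal. Its length is $b+1$, and hence its type is $S$. If $c<m$, apply this to $S$ with all entries lowered by $c$, and multiply by $p^c$. If $c>m+1$, multiply the matrix for $(c-m,1^j)$ by $p^m$.

For B6 and B7, take respectively
$$h=\begin{pmatrix}\eta^b&N\\N&\eta^{n-1}\end{pmatrix},\qquad h=\begin{pmatrix}\eta^b&N^m&0\\N^m&0&\eta\\0&-\eta&N^{c-1}\end{pmatrix}.$$
The lengths are $b+1+n$ and $b+1+2m+c$, as required. So it suffices to find group generators killed by the required powers of $p$.

In both cases $y^{b+1}w_1=N^{m+1}w_1=0$. Among $w_1,yw_1,\dots,y^{p-2}w_1$, the first $j$ are therefore killed by $p^{m+1}$ and the others by $p^m$. These account for $S$. Together with $Nw_1$ they generate $Rw_1$.

In B6, $b>p-1$ gives $pw_2=-\eta^bw_1=pw$ for some $w\in Rw_1$. The remaining generators are $Nw_1$, $w_2-w$ and $\eta w_2,\dots,\eta^{n-2}w_2$. All are killed by $p$.

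In B7, $\eta^2$ kills $w_2$ and $w_3$. Since $j\ge3$, we have $p^mw_2=-\eta^bw_1=p^mw$ for some $w\in Rw_1$. The remaining generators are $Nw_1$, $w_2-w$ and $w_3$. They are killed by $p^m,p^m,p^c$.

In B9–B11 all $\beta(e_i,e_j)$ are zero. For B9, take $\beta(e,g)=1$ and $h=\eta^b$, using $b=n-1$ for the type $1^n$. The cokernel is $\mathbf Z[G]/(N,(t-1)\eta^b)=\mathbf Z[\zeta]/(1-\zeta)^{b+1}$.

For B11, take $\beta(e_i,g_j)=\delta_{ij}$ and
$$h=\begin{pmatrix}0&\eta^{p-2}\\-\eta^{p-2}&0\end{pmatrix}.$$
The cokernel is $(\mathbf Z[\zeta]/p)^2$.

For $a=2$, B10 is the step $(1^{p-2},2)$ joined with $1^p$. For $a\ge3$, take $\beta(e,g_1)=0$, $\beta(e,g_2)=1$ and
$$h=\begin{pmatrix}N^{a-1}&\eta^{p-1}\\\eta^{p-1}&0\end{pmatrix}.$$
The trivial and cyclotomic parts contribute $p^a$ and $p^{2p-2}$ to the determinant. After we eliminate the generator dual to $e$, the relations are
$$Nw_2=0,\qquad y^pw_1=0,\qquad N^{a-1}w_1=-\eta^{p-1}w_2 .$$
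They give $p^aw_1=0$, and $pw_2=pw$ for some $w\in Rw_1$. The other generators are $yw_1,\dots,y^{p-1}w_1$, $w_2-w$ and $yw_2,\dots,y^{p-2}w_2$. All are killed by $p$. $\square$

### 2.4 Proof of Theorem 2.1

We assemble every allowed type from the blocks. Call an entry *large* if it is at least 2, and let $u$ be the number of large entries.

If $u=0$, condition 3 suffices. Use $i$ copies of $1^p$. One block B9 contributes any even number up to $p-3$ to $r-k$. Two blocks B9, or one B11, contribute any even number up to $2p-4$. This covers all $2j\le k(p-2)$.

**Lemma 2.7.** *If $r-k\ge0$ is even, conditions 3 and 4(a)–(c) are sufficient. If also $r_1<p$, the type has weight $k$ unless $k=0$ and it is $1^r$ with $r>0$.*

**Proof.** The second assertion follows from the first by inspecting the conditions. For the first, we may assume $u\ge1$.

Let $k\ge1$. Remove $k-1$ entries by B8, keeping a large one. An odd number of entries remains. If $r_1$ is now odd, then $u\ge2$, and we remove some $(a,1)$. Removing pairs B2 and copies of $1^{2p}$ leaves $(a,1^n)$ with $n$ even and $n\le2p-2$. This is B8 if $n=0$, B10 if $n=2p-2$, and B3 joined with B9 otherwise.

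Let $k=0$. Removing copies of $1^{2p}$ does not affect 4(a)–(c), so assume $r_1<2p$. We have $r_1\equiv u\pmod2$. If $r_1\le u(p-2)$, then B2 and B3 suffice. Three cases remain.

- If $u=1$ and $r_1\ge p$, the type is in 4(a).
- If $u=2$ and $r_1=2p-2$, it is B4 or is in 4(b).
- If $u=p=3$ and $r_1=5$, it is B4 joined with B3, or is in 4(c). $\square$

Now let $r-k$ be odd and $u\ge1$. If $r-k=p-2$, use a step of weight one and $k-1$ blocks B8. If $r-k\ge p$ and $r_1\ge p$, remove $1^p$ and apply Lemma 2.7. So assume $r-k\ge p$ and $r_1<p$. After we remove a block that changes the parity of $r-k$, Lemma 2.7 finishes the proof unless we are left with weight zero and a nonempty string of ones.

*The type contains no step.* Remove $m^p$. This fails only for $k=0$ and the type $(m^p,1^n)$ with $n>0$ even. Then $3\le m<\infty$, since there is no step, and 4(e) excludes the type.

From now on choose a step $S$ in the type. If $S$ contains ones, choose it with as many as possible. Since $r_1<p$, at most one entry 1 then lies outside $S$. Let $T$ be the rest of the type.

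*Case $k\ge1$.* Remove $S$ with weight one. This fails only if $k=1$ and $T=1^n$ with $n\ge2$ even. Then $S$ contains no ones. Use $(S,1)$ with weight zero and $1^{n-1}$ with weight one.

*Case $k=0$.* Suppose that $T$ contains ones and $S$ does not. If $T$ consists of ones, use B5 or B6. Otherwise remove $(S,1)$, which leaves a large entry.

In all other cases $T$ contains at most one entry 1. If B5 applies to some $(S,c)$ with $c\in T$, remove that block. If it does not, all entries equal $m$ or $m+1$, and $r\ge p+2$ by 4(d).

If one value occurs at least $p$ times, remove $p$ copies of it. This fails only for $(2^p,1^n)$ with $n>0$ even, and then $n\ge4$ by 4(e). In this last case, and also when both values occur fewer than $p$ times, we have $p\ge5$ and each value occurs at least three times.

Choose $p+2$ entries that include all the ones and at least three copies of each value. Let $q$ of them equal $m+1$. They form one of the following blocks:

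- B7 with $j=q-1$ and $c=m+1$, if $q$ is even;
- B7 with $j=q$ and $c=m$, if $q$ is odd and $m\ge2$;
- B6 with $n=3$, if $q$ is odd and $m=1$.

The remaining entries form pairs B2. Together with Proposition 2.5 this proves the theorem. $\square$

### 2.5 Involutions. Proof of Theorem 2.2

Let $p=2$. After splitting off its unimodular part, a 2-adic form of weight zero has matrix
$$h=(P+Q)+(P-Q)t,$$
where $P,Q$ are symmetric integral $n\times n$ matrices. Write a bar for reduction modulo 2 and $v_2$ for the valuation. Then
$$r=2n-\operatorname{rank}(\bar P+\bar Q),\qquad\operatorname{len}A=2n+v_2(\det P\det Q). \tag{6}$$
In the basis $g_i,Ng_i$ the Gram matrix is
$$\begin{pmatrix}P+Q&2P\\2P&4P\end{pmatrix}. \tag{7}$$
If $P+Q$ is invertible, $A$ is therefore presented by $4P(P+Q)^{-1}Q$.

For finite $A$, put $P'=2P^{-1}$ and $Q'=2Q^{-1}$. Then $8h^{-1}=(P'+Q')+(P'-Q')t$, and $A\cong h^{-1}R^n/R^n$ with $R=\hat{\mathbf Z}_2[G]$. So $P'$ and $Q'$ are integral exactly when $1+t$ and $1-t$ kill $4A$. In that case
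$$8A=0,\qquad r_3=\operatorname{rank}(\bar P'+\bar Q'). \tag{8}$$

We will use one fact about symmetric matrices over $\mathbf Z_2$:
$$\text{two such matrices of equal rank }e\text{ whose sum has rank one have }e\ge2. \tag{9}$$
Indeed, for nonzero vectors $v,w$, the matrix $vv^T+ww^T$ has rank 0 or 2.

**Lemma 2.8.** *The types excluded in Theorem 2.2 do not occur.*

**Proof.** If $2A=0$, then $A$ has $k$ trivial summands and the others are free of dimension two. So $r-k$ is even.

For the type $(2,1^k)$, Lemma 1.3 gives $\operatorname{len}(1+t)A+\operatorname{len}(1-t)A=2$. If one term is zero, the other is $\operatorname{len}2A=1$. So both equal 1. The symmetric forms $\lambda((1\pm t)a,b)$ on $A/2A$ then have rank one, and so does their sum $2\lambda$. This contradicts (9).

Now let $k=0$. Suppose all entries are at most 3, $r_3\le1$ and $r_1$ is odd. Then $|4A|\le2$, so $P'$ and $Q'$ are integral. The elementary divisors of $P$ are 1 or 2. Hence $v_2(\det P)=\operatorname{rank}\bar P'=n-\operatorname{rank}\bar P$, and likewise for $Q$.

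If $r_3=0$, then $\bar P'=\bar Q'$ by (8). So the length is even, which contradicts the parity of $r_1$.

If $r_3=1$, the length is even, and the ranks of $\bar P'$ and $\bar Q'$ differ by at most one. They therefore have a common value $e$, and $e\ge2$ by (9). Put $\rho=\operatorname{rank}(\bar P+\bar Q)$. By (6),
$$r_2=\operatorname{len}A-r-2=2e-2+\rho\ge2 .$$
This excludes (a). If $r_2=3$, then $e=2$ and $\rho=1$. Applying (9) to $\bar P$ and $\bar Q$ gives $n\ge4$, so $r\ge7$. This excludes $(3,2^3,1)$.

If $r=1$, then $n=1$ and $P+Q$ is odd. So $PQ$ is even and the length is at least 3. This excludes $(2)$.

Finally, suppose $r=3$ and $r_1=1$. Then $P+Q$ is not invertible, so $n=2$ and $\rho=1$. We may assume $P+Q=\operatorname{diag}(u,2w)$ with $u$ odd. Write $P=\begin{pmatrix}a&b\\b&c\end{pmatrix}$. Eliminating the first generator in (7) and dividing by 2 gives
$$\begin{pmatrix}w&b&c\\ b&2a(u-a)/u&2b(u-a)/u\\ c&2b(u-a)/u&2c-2b^2/u\end{pmatrix}.$$
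Its rank modulo 2 is $r_1=1$. So $b$ and $c$ are even, and $w$ is odd. Eliminating one more generator leaves a matrix divisible by 4. Thus $r_2=0$, which excludes the last family in (b). $\square$

Call the pair $(P,Q)$ *even* if $P+Q$ has even diagonal. This says that all $\beta(g_j,tg_j)$ are even. Let $H=\begin{pmatrix}0&1\\1&0\end{pmatrix}$.

**Lemma 2.9.** *The types in the table have weight zero. The types $(a)$ and $(2,2)$ have weight one.*

| Type | $P$ | $Q$ | Even |
|---|---|---|---|
| $(a,a)$ | $2^{a-1}$ | $2^{a-1}$ | yes |
| $(a,c)$, $a\ge2$, $c\ge3$ | $H+\operatorname{diag}(2^{a-2},0)$ | $\operatorname{diag}(2^{a-2},2^{c-2})$ | yes |
| $(c)$, $c\ge3$ | $1$ | $2^{c-2}$ | no |
| $(2,2,2)$ | $I_3$ | $\begin{pmatrix}1&1&0\\1&0&1\\0&1&0\end{pmatrix}$ | no |
| $(2,1,1)$ | $H$ | $I_2$ | no |
| $(c,1)$, $c\ge4$ | $2$ | $2^{c-2}$ | yes |
| $(3,2,2,1)$ | $2H$ | $2I_2$ | yes |
| $(3,3,1)$ | $2H$ | $\operatorname{diag}(1,2)$ | no |
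| $(3,3,2,1)$ | $(2)\oplus(H+\operatorname{diag}(0,1))$ | $2H\oplus(1)$ | yes |
| $(3,3,3,1)$ | $(2)\oplus H$ | $2H\oplus(2)$ | yes |

**Proof.** In the first row $h=2^a$. In the next three, $P+Q$ is invertible, and (7) applies. The fifth row follows from (6). The sixth and seventh are twice the third and fifth. In the last three, (6) and (8) determine the type. The cokernels of $P$ and $Q$ have no odd torsion, so neither does $A$.

In weight one, $\beta(e,e)=2^a$ gives $(a)$. For $(2,2)$, take $\beta(e,e)=\beta(e,g_1)=0$, $\beta(e,g_2)=1$ and
$$h=\begin{pmatrix}1+t&1-t\\1-t&0\end{pmatrix}.$$
The cokernel has order 16. Its relations are $tw_2=-w_2$, $(1+t)w_1=-2w_2$ and $2(1-t)w_1=0$. So it is generated by $w_1,w_2$ as a group and is killed by 4. $\square$

**Proof of Theorem 2.2.** It remains to assemble the allowed types. By a *pair* we mean two ones or two large entries. Every pair has weight zero.

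Let $k\ge1$. If $r-k$ is even, remove pairs until $k$ entries remain, and give each of these weight one. If $r-k$ is odd, we reduce to the even case as follows.

- If there is an entry $c\ge3$, remove $(c)$.
- Otherwise there is an entry 2. If $r-k\ge3$, the type contains $(2,1,1)$ or $(2,2,2)$, which we remove.
- In the remaining case $r-k=1$, and $r_2\ge2$ because $(2,1^k)$ is excluded. Give weight one to $(2,2)$ and to each other entry.

Let $k=0$ and let $r_1$ be even. Every type except $(2)$ consists of pairs and at most one of $(c)$, $(2,2,2)$, $(2,1,1)$.

Let $k=0$ and let $r_1$ be odd. A type not in (a) contains $(c,1)$ with $c\ge4$, or $(3,3,1)$, or $(3,2,2,1)$. Remove this block. We are done unless the remainder is $(2)$. In that case the type is in (b) or is $(3,3,2,1)$, which is in the table. $\square$

**Remark 2.10.** The row $(2,1,1)$ corresponds to a four-component link with linking matrix
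$$\begin{pmatrix}1&1&-1&1\\1&1&1&-1\\-1&1&1&1\\1&-1&1&1\end{pmatrix}.$$
The rotation exchanges components 1 and 3, and components 2 and 4. The elementary divisors are $1,2,2,4$. Surgery gives an involution with one fixed circle and $H_1=\mathbf Z_2\oplus\mathbf Z_2\oplus\mathbf Z_4$, contrary to Theorem 2.2 and Corollary 2.13 of [P-S]. The argument there uses its Remark 2.4. But a zero linking number in the quotient forces only a sum of linking numbers in the cover to vanish.

### 2.6 Free actions. Proof of Theorem 2.3

Let $p$ be odd. By Proposition 1.2, a group occurs for a free action exactly when it occurs with one or two circles. By condition 3, the type $1^r$ does so exactly when the residue of $r$ in $\{0,\dots,p-1\}$ is zero or odd.

Any other type has weight one if $r$ is odd. If $r$ is even and $r_1<p$, it has weight zero by Lemma 2.7. If $r$ is even and $r_1\ge p$, it has weight one by Theorem 2.1.

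Let $p=2$, and take the form of Proposition 1.2(a) for a free action. We claim that
$$r\equiv1+\beta(e_1,e_1)\pmod 2. \tag{10}$$
This is a version of the semicharacteristic formula for free involutions (compare [Le]), and it has a short proof here.

Let $V$ be the quotient of $\Lambda/2$ by the radical of $\bar\beta$. Let $c\in V$ be characteristic, so that $\bar\beta(v,v)=\bar\beta(v,c)$ for all $v$. Then $\bar\beta(v,Nv)=\bar\beta(v,c+e_1)$. Thus $c+e_1$ is orthogonal to $\ker N$ and lies in $NV$. The subspace $NV$ is isotropic because $N^2=0$ on $V$. Hence
$$\dim V\equiv\bar\beta(c,c)=\bar\beta(e_1,e_1)\pmod 2 .$$
Since $r=2n+1-\dim V$, this proves (10).

If $r$ is even, the weight is therefore zero, and Lemma 2.8 excludes the types in (a).

Conversely, by Proposition 1.2(b) we may use any even blocks of Lemma 2.9, together with at most one block $(a)$ of weight one. If $r$ is odd, the type consists of pairs and one entry. If $r$ and $r_1$ are even, it consists of pairs. If $r$ is even, $r_1$ is odd and (a) fails, the type contains $(c,1)$ with $c\ge4$, or one of $(3,2,2,1)$, $(3,3,2,1)$, $(3,3,3,1)$. Its other entries form pairs. $\square$
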